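\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\KD}{\mathcal{K}_D}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}

\title{\textbf{Generalized MSTB models with $N$ fields:\\ kink varieties, Morse indices and stability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study (1+1)-dimensional theories of $N$ real scalar fields whose non-negative potential belongs to the polynomial hierarchy separable in Jacobi elliptic coordinates. For $N=2$ these include the generalized Montonen-Sarker-Trullinger-Bishop (MSTB) models. For every $N$ and every degree we classify all the kinks. They form finitely many families, each homeomorphic to a Euclidean space and labelled by a combinatorial diagram. The diagram gives the mass and the exact number of negative modes, and a kink without negative modes is always an absolute minimum of the energy in its sector. Under a non-degeneracy condition we also count the zero modes, show that they are all tangent to a manifold of kinks, and decide which kinks are orbitally stable under the nonlinear wave equation. The results are applied to quartic and sextic models with arbitrary $N$.
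\end{abstract}

\section{Introduction}

Kinks model interfaces in condensed matter and domain walls in cosmology. They are localized solutions of the nonlinear Klein-Gordon system
\begin{equation}\label{pde}
\partial_t^2\phi-\partial_x^2\phi+\nabla U(\phi)=0,\qquad \phi=(\phi_0,\dots,\phi_{N-1}),\quad U\ge0 .
\end{equation}
With one field, a quadrature finds all of them and none has a negative mode. With several fields both statements fail, and complete descriptions are rare \cite{Raj}. Two tools lie behind most of the known ones.
\begin{itemize}
\item Static solutions are trajectories of a particle in the potential $-U$, with $x$ as time. If this mechanical system is separable, kinks are given by quadratures.
\item If $2U=|\nabla W|^2$, the variation of $W$ along a configuration bounds its energy from below \cite{Bog}. Solutions attaining the bound cannot be deformed to lower energy.
\end{itemize}

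\subsection{The MSTB model}

The potential $\frac12(\phi_0^2+\phi_1^2-1)^2+\frac12\Omega^2\phi_1^2$ was introduced in \cite{Mon,STB}. For $0<\Omega<1$ it has two kinds of topological kinks, and a family of non-topological kinks whose mass is the sum of the two topological masses. Magyari and Thomas \cite{MT} found a second integral of the static equations, and Ito \cite{Ito} explained the sum rule by separating them in elliptic coordinates. Ito and Tasaki \cite{IT} traced the instability of the non-topological kinks to their passage through a focus.

\subsection{Other models of the MSTB type}

Alonso Izquierdo and Mateos Guilarte \cite{AG} extended this picture to two-field potentials of arbitrary degree. They sorted the kinks into cells of three types, derived the sum rules, and argued from focal points which families are stable. Their work is our starting point.

With more fields the analysis has gone one model at a time. The quartic model was separated for all $N$ in \cite{ON}, and its kinks were described in detail for $N=3$. In that case the Morse index was identified with the number of crossings of the focal conics \cite{O3}. Three-field models of degree eight and six were treated in \cite{Oct,Sex}, and sigma models on spheres in \cite{Sph}. Recently Guo, Luo and Wei \cite{GLW} classified, for all $N$, the decaying solutions of the related focusing cubic system and proved their non-degeneracy. For general multi-well potentials there are existence theorems for minimizing and non-minimizing connections \cite{ZS,OB}. We know of no earlier classification or index formula valid for all $N$ and all degrees.

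\subsection{Generalized MSTB models with $N$ fields}

We give both. Theorem~\ref{class} labels the kink families, singular ones included, by diagrams. Each diagram determines some intervals, called simple and double arcs, and
\begin{itemize}
\item the mass is a sum over the arcs, double arcs counting twice (Theorem~\ref{mass});
\item the Morse index is the number of pairs formed by a double arc and a focal value inside it (Theorem~\ref{index});
\item the kinks of index zero are absolute minima of the energy (Theorem~\ref{min}).
\end{itemize}
These statements allow degenerate vacua. For regular models, defined in Section~\ref{zero}, we also find all zero modes (Theorem~\ref{null}) and all orbitally stable kinks (Theorem~\ref{orb}). The last result refines the picture of \cite{AG} already for $N=2$: the composite kinks called stable there minimize the energy, but a small push makes them drift away from their translates.

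The separability of the potentials and their link with energy-dependent Schr\"odinger operators are known \cite{Woj,AR,EEKT}, and we rederive only what we need. The use of focal points and of piecewise Bogomolny bounds comes from \cite{IT,O3,AG}. The main new step is to see that the directions of motion of the elliptic coordinates form a word which the flow sorts.

Section 2 defines the models, Section 3 classifies their kinks, and Section 4 treats stability. Examples follow in Section 5 and a summary in Section 6.

\section{The structure of the models}

\subsection{The configuration space}

Primes denote $x$-derivatives, except that $U''$ is the Hessian matrix of $U$. The energy of a static configuration is $E[\phi]=\int(\frac12|\phi'|^2+U)\,dx$. A \emph{vacuum} is a zero of $U$. A \emph{kink} is a non-constant solution of $\phi''=\nabla U(\phi)$ with finite energy, and this energy is its \emph{mass}. We identify a solution with its Cauchy data at $x=0$, so translates count as different kinks.

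The fluctuation operator of a kink and its quadratic form are
\[
\Hs=-\frac{d^2}{dx^2}+U''(\phi),\qquad q(\zeta)=\int\big(|\zeta'|^2+\zeta\cdot U''(\phi)\zeta\big)\,dx .
\]
The Morse index $\ind\phi$ is the number of negative eigenvalues of $\Hs$. Equivalently, it is the largest dimension of a subspace of $H^1$, or of $C_c^\infty$, on which $q$ is negative definite. The nullity $\nul\phi$ is the dimension of the kernel of $\Hs$ in $L^2$.

\subsection{Separable polynomial potentials}

Fix $N\ge2$ and $0=a_0<a_1<\dots<a_{N-1}$. We call $a_1,\dots,a_{N-1}$ the \emph{focal values}. Put $B(\lambda)=\prod_{k\ge1}(\lambda-a_k)$, $A=\lambda B$ and
\[
u(\lambda)=A(\lambda)\Big(1-\sum_{k=0}^{N-1}\frac{\phi_k^2}{\lambda-a_k}\Big)=\prod_{i=0}^{N-1}(\lambda-\lambda_i).
\]
This is the characteristic polynomial of ${\rm diag}(a_k)+\phi\phi^T$. Its roots are Jacobi's elliptic coordinates, and $a_0\le\lambda_0\le a_1\le\dots\le a_{N-1}\le\lambda_{N-1}$. They determine $\phi$ up to signs, since
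\begin{equation}\label{uak}
u(a_k)=-A_\lambda(a_k)\,\phi_k^2 ,
\end{equation}
where a subscript $\lambda$ denotes a derivative. When the roots are simple, define the weights $w_i=B(\lambda_i)/u_\lambda(\lambda_i)$. They are non-negative by interlacing, they add up to $1$, and $w_i=0$ only if $\lambda_i$ is a focal value. The coordinates are orthogonal: where $\phi_k\neq0$ for all $k\ge1$,
\begin{equation}\label{metric}
|d\phi|^2=\sum_i\frac{ds_i^2}{w_i},\qquad s_i^2=\lambda_i .
\end{equation}
For a rational function $f(\lambda)$, let $f_+$ be its polynomial part and $[f]$ the coefficient of $\lambda^{-1}$ in its expansion at infinity.

\begin{definition}\label{def}
Let $Q$ be a non-constant polynomial that is non-negative on $[0,\infty)$, and let $Z$ be its set of zeroes there. The associated generalized MSTB model has the polynomial potential
\begin{equation}\label{U}
U=[BQ/u]=\sum_i w_i\,Q(\lambda_i).
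\end{equation}
\end{definition}

For $N=2$ and $a_1=\Omega^2$, the models of \cite{AG} are those with $Q=\lambda^{\alpha_0}\prod_j(\lambda-\sigma_j^2)^{2\alpha_j}$. Our definition leaves out no non-negative member of the separable hierarchy.

\begin{proposition}
Let $F$ be a real polynomial. If $U_F=\sum_iF(\lambda_i)/u_\lambda(\lambda_i)$ is non-constant and non-negative, it is of the form \eqref{U}, with $Q(s^2)=U_F(s,0,\dots,0)$. Conversely, every potential \eqref{U} is non-negative and tends to infinity with $|\phi|$.
\end{proposition}

\begin{proof}
Write $F=BQ+F_0$ with $\deg F_0\le N-2$. Then $[F_0/u]=0$, so $U_F=[BQ/u]$. On the $\phi_0$-axis $u=(\lambda-\phi_0^2)B$, so there $U_F=Q(\phi_0^2)$. Conversely, $U\ge0$ because $w_i\ge0$. As $|\phi|\to\infty$, the root $\lambda_{N-1}$ tends to infinity and the others stay bounded, so $w_{N-1}\to1$.
\end{proof}

\subsection{The set of vacua}

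Let $K\subset\{1,\dots,N-1\}$. On the subspace where $\phi_k=0$ for all $k\ge1$ outside $K$, the polynomials $u$ and $B$ share the factors $\lambda-a_k$ of these $k$. Hence $U$ restricts to the model with the same $Q$ and the focal values $a_k$, $k\in K$. We call it the \emph{reduced model}. Its focal values are written $b_1<\dots<b_n$, with $b_0=0$ and $b_{n+1}=\infty$. Its elliptic coordinates are written $\mu_i\in[b_i,b_{i+1}]$, $0\le i\le n$.

\begin{proposition}\label{vac}
Given a point $\phi$, let $K=\{k\ge1:\phi_k\ne0\}$. Then $\phi$ is a vacuum if and only if every $\mu_i$ lies in $Z$. So the vacua are finite in number. At each of them $u$ divides $BQ$ and $u^2$ divides $\lambda B^2Q$.
\end{proposition}

\begin{proof}
By \eqref{uak} no $\mu_i$ is one of $b_1,\dots,b_n$. So the $\mu_i$ are distinct and their weights are positive, which gives the criterion. The last assertion follows because each point of $Z$ is a multiple zero of $\lambda Q$.
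\end{proof}

\subsection{First integrals and Jacobi fields}

Define the following polynomials in $\lambda$:
\[
V=2\big(\lambda B^2Q/u^2\big)_+,\qquad R=u'^2-2uu''+4Vu^2,\qquad
\eta_k(\lambda)=\frac{u\,\phi_k'-\frac12u'\phi_k}{\lambda-a_k}.
\]
Through the static equations we regard $R$ as a function of $(\phi,\phi')$.

\begin{proposition}\label{int}
The static equations read $\phi_k''=V(a_k)\phi_k$. Along every solution:
\begin{enumerate}
\item[(a)] $u'''=4Vu'+2V'u$, and $R$ is independent of $x$;
\item[(b)] $R-8\lambda B^2Q$ is $A$ times a polynomial of degree less than $N$;
\item[(c)] for each $\lambda$, the vector $\eta(\lambda)$ solves $\eta''=U''(\phi)\eta$.
\end{enumerate}
A kink is bounded and satisfies
\begin{equation}\label{sep}
R=8\lambda B^2Q .
\end{equation}
\end{proposition}

\begin{proof}
We have $\partial u/\partial\phi_k=-2\phi_kA/(\lambda-a_k)$ and $[f/(\lambda-a)]=f_+(a)$. Hence $\partial U/\partial\phi_k=V(a_k)\phi_k$.

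(a) Let $g=u/A$ and $Tg=g'''-4Vg'-2V'g$. Since $T(\phi_k^2)$ vanishes at $\lambda=a_k$, the function $Tg$ is a polynomial in $\lambda$. Let $\hat V=2\lambda B^2Q/u^2$. Then $\hat Vg^2$ is independent of $x$, so $4\hat Vg'+2\hat V'g=0$. Since $V-\hat V$ and $g'''$ are $O(1/\lambda)$, so is $Tg$. Thus $Tg=0$, and $R'=-2u\,Tu=0$.

(b) The difference is $u'^2-2uu''+4(V-\hat V)u^2$, of degree less than $2N$. It vanishes at every $a_k$, by \eqref{uak} and the static equations.

(c) The Hamiltonian vector field of a first integral commutes with the flow, so $\partial R/\partial\phi'$ solves the linearized equations. From
\[
u'=-2A\sum_k\frac{\phi_k\phi_k'}{\lambda-a_k},\qquad u''=-2A\sum_k\frac{\phi_k'^2+V(a_k)\phi_k^2}{\lambda-a_k}
\]
we get $\partial R/\partial\phi_k'=8A\eta_k$.

A kink is bounded because $\int\sqrt{2U}\,|\phi'|\le E$ and $U\to\infty$. Along some sequence of points, $\phi'$ tends to $0$ and $\phi$ to a vacuum. There $u'=u''=0$, and $V=\hat V$ by Proposition~\ref{vac}. This gives \eqref{sep}.
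\end{proof}

\section{The structure of the kink varieties}

\subsection{Motion of the elliptic coordinates}

Consider a solution satisfying \eqref{sep}. Each component obeys a linear equation, so it either vanishes identically or has only simple zeroes. Call a focal value $a_k$ \emph{active} if $\phi_k\not\equiv0$, and \emph{inactive} otherwise. We pass to the reduced model of the active values, where \eqref{sep} still holds. Evaluating it at a simple root gives
\begin{equation}\label{speed}
|\mu_i'|=2w_i\sqrt{2\mu_iQ(\mu_i)} .
\end{equation}
Multiple roots occur only at the isolated zeroes of the components. Put
\[
S(\lambda)=\int_0^{\sqrt\lambda}\sqrt{2Q(s^2)}\,ds .
\]
By \eqref{metric} and \eqref{speed}, $|\phi'|^2=2U=\sum_i|S(\mu_i)'|$. Writing $\Var$ for total variation in $x$, we obtain
\begin{equation}\label{var}
E[\phi]=\sum_i\Var S(\mu_i).
\end{equation}

\begin{proposition}\label{motion}
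\begin{enumerate}
\item[(a)] Each $\mu_i$ is either \emph{frozen} at a point of $Z\setminus\{b_1,\dots,b_n\}$, or \emph{moving} in one connected component $J_i$ of $[b_i,b_{i+1}]\setminus Z$.
\item[(b)] At each zero of the component belonging to $b_j$, $j\ge1$, we have $\mu_{j-1}=\mu_j=b_j$. We call this a \emph{collision}.
\item[(c)] A moving coordinate reverses its direction at its collisions, and a moving $\mu_0$ also reverses at the zeroes of $\phi_0$ (\emph{reflections}). Elsewhere its derivative is non-zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Near $z\in Z$, equation \eqref{speed} gives $|\mu_i'|\le C|\mu_i-z|$. By Gronwall's lemma, a coordinate that takes the value $z$ is constant. A constant coordinate differs from $b_1,\dots,b_n$, since these are active. So $w_i>0$ and $\mu_iQ(\mu_i)=0$. If $\mu_0\equiv0$, then $\lambda^2$ divides $R$, and hence $Q(0)=0$. This proves (a).

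At a zero of the component in (b), $u(b_j)=u'(b_j)=0$ and $u''(b_j)\ne0$. Hence $R_\lambda(b_j)=-2u_\lambda(b_j)u''(b_j)$. The left side vanishes by \eqref{sep}, so $b_j$ is a double root of $u$. Part (c) follows from \eqref{speed} and the bounds $b_i\le\mu_i\le b_{i+1}$.
\end{proof}

\subsection{Chains and diagrams}

Say that $J_{i-1}$ and $J_i$ are \emph{linked} if both contain $b_i$. A \emph{chain} is a maximal sequence of consecutively linked intervals. If it has $m$ intervals, their endpoints $\nu_0<\nu_1<\dots<\nu_m$ are its \emph{nodes}. A chain is \emph{central} if its first interval contains $0$, and \emph{ordinary} otherwise.

\begin{definition}
A \emph{diagram} $D$ consists of:
\begin{enumerate}
\item a set of active focal values $b_1<\dots<b_n$;
\item for each $i=0,\dots,n$, either a point of $Z\cap[b_i,b_{i+1}]$ other than $b_1,\dots,b_n$, or a bounded component $J_i$ of $[b_i,b_{i+1}]\setminus Z$, the number $d$ of chosen intervals being at least $1$;
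\item for each ordinary chain of $m$ intervals, an integer $p$ with $0\le p\le m$;
\item a sign for each active component, and one for $\phi_0$ unless the point $0$ was chosen for $i=0$.
\end{enumerate}
\end{definition}

For an ordinary chain we put $r=\min(p,m-p)$.

\begin{theorem}\label{class}
The set of kinks is the disjoint union of families $\KD$, one for each diagram. Each $\KD$ is a submanifold of phase space homeomorphic to $\R^d$. A kink in $\KD$ has the active values, frozen values and intervals prescribed by $D$, and the prescribed signs near $x=-\infty$. Moreover:
\begin{enumerate}
\item[(a)] The coordinates of an ordinary chain tend to the nodes other than $\nu_p$ as $x\to-\infty$, and to the nodes other than $\nu_{m-p}$ as $x\to+\infty$. The number of collisions at $\nu_j$ within the chain is $\beta_j=\min(j,m-j,r)$.
\item[(b)] The coordinates of a central chain tend to $\nu_1,\dots,\nu_m$ at both ends. There are $\beta_0=m$ reflections, and $\beta_j=m-j$ collisions at $\nu_j$ for $j\ge1$.
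\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Words.} Take a solution satisfying \eqref{sep}. To each chain attach a word in the letters $\up$ and $\dn$, listing the directions of its coordinates from the lowest to the highest. By Proposition~\ref{motion}, the word changes only through two kinds of events. A collision replaces a factor $\up\dn$ by $\dn\up$. A reflection, possible only in a central chain, turns a first letter $\dn$ into $\up$. Each event lowers by one the sum of the positions of the letters $\dn$. So there are finitely many events, and each chain has an initial and a final word.

\emph{Every kink has a diagram.} The coordinates of a kink are bounded and eventually monotone. So $\phi$ has limits at $\pm\infty$, and these are vacua. By \eqref{speed}, the limits of a moving $\mu_i$ are endpoints of $J_i$.

A factor $\up\dn$ in the final word would give $u$ a double root at a focal value outside $Z$. A first letter $\dn$ in the final word of a central chain would give $u$ the root $0\notin Z$. Both contradict the fact that $u$ divides $BQ$ at a vacuum. Likewise the initial word has no factor $\dn\up$, and in a central chain it does not begin with $\up$. Collisions preserve the number of letters of each kind, so the initial and final words are
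\begin{equation}\label{words}
\up^{p}\,\dn^{m-p}\ \longrightarrow\ \dn^{m-p}\,\up^{p}\quad\text{(ordinary)},\qquad
\dn^{m}\ \longrightarrow\ \up^{m}\quad\text{(central)}.
\end{equation}
If $J_n$ were unbounded, $\mu_n$ would tend to its lower endpoint at both ends, so its letter would go from $\up$ to $\dn$. No event does this to the last letter of a word. Thus the kink determines a diagram, and \eqref{words} gives the stated limits.

\emph{Counting events.} An event at $\nu_j$ removes one letter $\dn$ from the positions above $j$, and no other event changes the number of such letters. So $\beta_j$ is the drop in this number. By \eqref{words} it is $m-j$ for a central chain. For an ordinary chain it is
\[
\min(m-p,m-j)-\max(m-p-j,0)=\min(j,m-j,r).
\]

\emph{Every diagram occurs.} Given $D$, let $C_D$ be the following set of Cauchy data in the reduced model. The frozen coordinates and the signs are those of $D$. Each moving $\mu_i$ is any interior point of $J_i$. The velocities are given by \eqref{speed}, with the directions of the initial words in \eqref{words}. If $\mu_0$ is frozen at $0$, we set $\phi_0=\phi_0'=0$. Then $C_D$ is an embedded open $d$-dimensional box.

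On $C_D$ the polynomial $(R-8\lambda B^2Q)/A$ has degree at most $n$ and vanishes at the $n+1$ points $\mu_i$. For $\mu_i>0$ this is \eqref{speed}. For $\mu_0=0$ it holds because $\lambda^2$ divides both terms. Hence \eqref{sep} holds.

The resulting solution keeps each moving $\mu_i$ in the bounded interval $J_i$, so it is global. It has finitely many events, so its energy \eqref{var} is finite. It has no event at $x<0$, because an event produces a word that contains $\dn\up$, or a central word that begins with $\up$. So it is a kink with diagram $D$, and its data stay in $C_D$ for all $x\le0$.

Conversely, the data of any kink with diagram $D$ lie in $C_D$ when $x$ is sufficiently negative. Thus $\KD$ is the increasing union of the images of $C_D$ under the flow. Since $C_D$ is open in $\KD$, this union is a submanifold. By Brown's theorem \cite{Br}, an increasing union of open subsets homeomorphic to $\R^d$ is homeomorphic to $\R^d$.
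\end{proof}

\subsection{Mass sum rules}

The \emph{arcs} of a diagram are the following open intervals.
\begin{itemize}
\item An ordinary chain has the \emph{double arcs} $(\nu_l,\nu_{m-l})$, $0\le l<r$, and the \emph{simple arc} $(\nu_r,\nu_{m-r})$, which is empty if $m=2r$.
\item A central chain has the \emph{double arcs} $(0,\nu_j)$, $1\le j\le m$, and no simple arc.
\end{itemize}
The $j$-th coordinate of a chain sweeps $(\nu_{j-1},\nu_j)$ exactly $h_j=1+\beta_{j-1}+\beta_j$ times. Substituting the values of $\beta_j$ gives
\begin{equation}\label{count}
\begin{aligned}
\beta_j&=\#\{\text{double arcs containing }\nu_j\}\qquad(0<j<m),\\
h_j&=2\,\#\{\text{double arcs over }(\nu_{j-1},\nu_j)\}+\#\{\text{simple arcs over }(\nu_{j-1},\nu_j)\}.
\end{aligned}
\end{equation}
Together with \eqref{var}, this proves the general sum rule.

\begin{theorem}\label{mass}
Every kink in $\KD$ has mass
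\[
E=\sum_{\text{simple }(\nu,\bar\nu)}\big(S(\bar\nu)-S(\nu)\big)+2\sum_{\text{double }(\nu,\bar\nu)}\big(S(\bar\nu)-S(\nu)\big).
\]
\end{theorem}

For arbitrary configurations, \eqref{var} becomes a Bogomolny bound.

\begin{proposition}\label{bog}
Every configuration $\psi$ of finite energy satisfies $E[\psi]\ge\sum_i\Var S(\lambda_i(\psi))$.
\end{proposition}

\begin{proof}
Where no component vanishes, \eqref{metric}, \eqref{U} and the Cauchy-Schwarz inequality give
\[
\sum_i|S(\lambda_i)'|=\sum_i\sqrt{2Q(\lambda_i)}\,|s_i'|\le\sqrt{2U}\,|\psi'|\le\tfrac12|\psi'|^2+U .
\]
On a bounded interval this proves the bound for polynomial curves with no identically vanishing component. These curves are dense in $H^1$, the energy is continuous, and the variation is lower semicontinuous. Now let the interval exhaust $\R$.
\end{proof}

\section{The stability of the kinks}

Since $U$ is even in each field, the fluctuation operator splits as
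\begin{equation}\label{split}
\Hs=\Hs_{\rm red}\oplus\bigoplus_{a_k\text{ inactive}}L(a_k),\qquad L(t)=-\frac{d^2}{dx^2}+V(t),
\end{equation}
where $\Hs_{\rm red}$ is the fluctuation operator in the reduced model.

\subsection{Transverse fluctuations}

Write $u=c\,\tilde u$, where $\tilde u=\prod(\lambda-\mu_i)$ runs over the moving coordinates. Then $c(\lambda)$ does not depend on $x$. For $t\ge0$ put $y=\tilde u(t)$. By Proposition~\ref{int},
\begin{equation}\label{y}
y'''=4V(t)y'+2V'(t)y,\qquad y'^2-2yy''+4V(t)y^2=\kappa^2 ,
\end{equation}
where $\kappa^2\ge0$ is the value at $t$ of the polynomial $8\lambda B^2Q/c^2$.

We use Sturm's oscillation theorem in the following form \cite[Ch.~14]{Wei}. If a continuous potential has positive limits at $\pm\infty$, the number of negative eigenvalues equals the number of zeroes of the zero-energy solution that decays at $-\infty$.

\begin{proposition}\label{scalar}
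\begin{enumerate}
\item[(a)] If $t\in Z$, then $L(t)\ge0$.
\item[(b)] Suppose that $\kappa>0$, and that $y$ has $h$ zeroes and non-zero limits at $\pm\infty$. Then $L(t)$ has $\lfloor h/2\rfloor$ negative eigenvalues. Its kernel has dimension $1$ for odd $h$ and $0$ for even $h$. If $h=0$, no non-zero solution of the third-order equation in \eqref{y} tends to $0$ at both ends.
\end{enumerate}
\end{proposition}

\begin{proof}
By the second equation in \eqref{y}, wherever $y\ne0$ the functions
\begin{equation}\label{psi}
|y|^{1/2}\exp\Big(\pm\frac\kappa2\int\frac{dx}y\Big)
\end{equation}
are annihilated by $L(t)$. In case (a), $y$ has no zeroes. So $L(t)$ has a positive solution and is non-negative.

In case (b), $V(t)$ tends to $\kappa^2/4y(\pm\infty)^2>0$, by Proposition~\ref{vac}. Let $\sigma$ be the sign of $y(-\infty)$. Near $-\infty$, let $\psi$ be \eqref{psi} with the sign $\sigma$, and let $\theta=y/\psi$. Then $\psi$ decays at $-\infty$ and $\theta$ grows. Continue both to $\R$ as solutions. The product $\psi\theta$ solves the third-order equation, so $\psi\theta=y$ everywhere. The Wronskian $\psi'\theta-\psi\theta'$ equals $\sigma\kappa$, and hence
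\[
2\psi'\theta=y'+\sigma\kappa,\qquad 2\psi\theta'=y'-\sigma\kappa .
\]
At the successive zeroes of $y$, the derivative $y'$ takes the values $-\sigma\kappa,\sigma\kappa,-\sigma\kappa,\dots$ Therefore $\psi$ vanishes exactly at the second, fourth, \dots\ of them, and Sturm's theorem gives the index. Beyond the last zero, $\psi$ is again a multiple of \eqref{psi} with the sign $\sigma$. So it decays at $+\infty$ if $h$ is odd, and grows if $h$ is even.

Finally, $\psi^2$, $y$ and $\theta^2$ span the solutions of the third-order equation. For $h=0$, the first grows only at $+\infty$, the last grows only at $-\infty$, and $y$ has non-zero limits.
\end{proof}

\subsection{The Morse index}

\begin{theorem}\label{index}
For every kink in $\KD$,
\[
\ind\phi=\sum_{\text{double arcs}}\#\{\text{focal values in the arc}\}.
\]
In particular, if none of $\phi_1,\dots,\phi_{N-1}$ vanishes identically, the index is their total number of zeroes.
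\end{theorem}

\begin{proof}
\emph{Inactive values.} An inactive $a_k\in Z$ lies in no arc, and $L(a_k)\ge0$. Let $a_k\notin Z$ be inactive. It is a simple zero of $c$, so $\kappa>0$. It is a simple root of $u$ at both limiting vacua, so $y$ has non-zero limits. The number of zeroes of $y$ is $h_j$ if $a_k$ lies in the $j$-th interval of a chain, and $0$ otherwise. By \eqref{count} and Proposition~\ref{scalar}, the index of $L(a_k)$ is the number of double arcs containing $a_k$.

By \eqref{count} and \eqref{split}, it remains to show that the index of $\Hs_{\rm red}$ is the total number $f$ of collisions. We work in the reduced model and call its focal values $a_k$ again.

\emph{Jacobi fields at a collision.} Put $G_k=\sum_{l\ne k}\phi_l^2/(a_k-a_l)$ and $\nn_k=\frac12\nabla G_k$. A collision at $a_k$ means $\phi_k=0$ and $G_k=1$. The Jacobi field $\chi^k=\eta(a_k)/A_\lambda(a_k)$ has the components
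\[
\chi^k_l=\frac{\phi_k(\phi_k'\phi_l-\phi_k\phi_l')}{a_k-a_l}\quad(l\ne k),\qquad
\chi^k_k=(1-G_k)\phi_k'+\tfrac12G_k'\phi_k .
\]
All the fields $\eta(\lambda)$ are $O(|\phi'|)$ and solve the Jacobi equation, so they belong to $H^2$. At a collision,
\[
\chi^k=0,\qquad (\chi^k)'=\phi_k'\big(\phi_k'\,\nn_k-\tfrac12G_k'\,\mathbf e_k\big),
\]
where $\mathbf e_k$ is the $k$-th basis vector. This derivative is non-zero, because $\nn_k\cdot\phi=1$ and $\nn_k\perp\mathbf e_k$.

If collisions at $a_k$ and $a_l$ are simultaneous, the two derivatives are orthogonal. Indeed $\nn_k\cdot\mathbf e_l=\nn_l\cdot\mathbf e_k=0$ and $\nn_k\cdot\nn_l=(G_k-G_l)/(a_l-a_k)=0$. Number the collisions by $\alpha=1,\dots,f$, with positions $x_\alpha$ and focal indices $k_\alpha$. The functionals
\[
\ell_\alpha(\zeta)=(\chi^{k_\alpha})'(x_\alpha)\cdot\zeta(x_\alpha)
\]
are therefore linearly independent. Choose $\zeta_\alpha\in C_c^\infty$ with $\ell_\alpha(\zeta_{\alpha'})=\delta_{\alpha\alpha'}$.

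\emph{Lower bound.} We use broken Jacobi fields, as in \cite{Mil}. Let $\xi_\alpha\in H^1$ equal $\chi^{k_\alpha}$ for $x\le x_\alpha$ and $0$ afterwards. Integration by parts gives $q(\xi_\alpha,\zeta)=\ell_\alpha(\zeta)$. Hence $q(\xi_\alpha,\xi_{\alpha'})=0$ when $x_{\alpha'}\le x_\alpha$, and by symmetry for all pairs. For $\tau\in\R^f$,
\[
q\Big(\sum_\alpha\tau_\alpha(\xi_\alpha-\epsilon\zeta_\alpha)\Big)=-2\epsilon|\tau|^2+O(\epsilon^2|\tau|^2).
\]
So the index is at least $f$.

\emph{Upper bound.} Let $\zeta\in C_c^\infty$ be annihilated by every $\ell_\alpha$, and put $\psi=\phi+\epsilon\zeta+\sum\tau_\alpha\zeta_\alpha$. For small $(\epsilon,\tau)$, the component $\psi_{k_\alpha}$ has a simple zero near $x_\alpha$. Let $\Gamma_\alpha$ be the value of $G_{k_\alpha}(\psi)-1$ at that zero. Its differential at $\phi$ is $2\ell_\alpha/\phi'_{k_\alpha}(x_\alpha)^2$. By the implicit function theorem we can choose $\tau=O(\epsilon^2)$ so that every $\Gamma_\alpha$ vanishes.

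Then $\psi$ retains all the collisions of $\phi$. It retains the reflections as well, since they are simple zeroes of $\phi_0$. So each moving coordinate has the same limits along $\psi$ as along $\phi$, and visits the same turning values in the same order. Proposition~\ref{bog} and \eqref{var} give $E[\psi]\ge E[\phi]$. Since $E[\psi]=E[\phi]+\frac12\epsilon^2q(\zeta)+O(\epsilon^3)$, we get $q(\zeta)\ge0$. Thus $q\ge0$ on a subspace of codimension $f$.
\end{proof}

\subsection{Kinks of minimal energy}

\begin{theorem}\label{min}
The following are equivalent for a kink $\phi$:
\begin{enumerate}
\item[(i)] $\ind\phi=0$;
\item[(ii)] every ordinary chain has $p=0$ or $p=m$, and the central chain, if there is one, has $m=1$ and $\nu_1\le a_1$;
\item[(iii)] $\phi$ minimizes $E$ among all configurations with the same limits.
\end{enumerate}
\end{theorem}

\begin{proof}
Inner nodes are focal values, so (i) and (ii) are equivalent by Theorem~\ref{index}. Clearly (iii) implies (i).

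Assume (ii), and let $\psi$ have the same limits as $\phi$. Let $\lambda_i^\pm$ be the elliptic coordinates of these limits, and $N_\pm(t)=\#\{i:\lambda_i^\pm\le t\}$. By Theorem~\ref{class}, $|N_+-N_-|=1$ almost everywhere on the simple arcs. Hence
\[
\sum_i|S(\lambda_i^+)-S(\lambda_i^-)|\ge\int|N_+-N_-|\,dS\ge\sum_{\text{simple }(\nu,\bar\nu)}\big(S(\bar\nu)-S(\nu)\big).
\]
If there is no central chain, Proposition~\ref{bog} and Theorem~\ref{mass} give $E[\psi]\ge E[\phi]$.

If there is one, then $\lambda_0^\pm=\nu_1$, so $i=0$ contributes nothing to the sum above. The two limits of $\phi_0$ have opposite signs, so $\psi_0$ vanishes somewhere and $\Var S(\lambda_0(\psi))\ge2S(\nu_1)$. This supplies the remaining term of the mass.
\end{proof}

\subsection{Zero modes}\label{zero}

Call a model \emph{regular} if no focal value lies in $Z$ and every real zero of $s\mapsto Q(s^2)$ is exactly double. Then the zeroes of $\lambda B^2Q$ in $[0,\infty)$ have order at most two, so $u$ has simple roots at every vacuum.

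Moreover, $U''$ is positive definite at every vacuum. A vanishing component $\phi_k$ decouples, with eigenvalue $V(a_k)=(2\lambda B^2Q/u^2)(a_k)>0$. In the other directions the non-zero $s_i$ are local coordinates, and $U=\sum w_iQ(s_i^2)$ with $w_i>0$. So $0$ lies below the essential spectrum of $\Hs$.

\begin{theorem}\label{null}
In a regular model, every kink in $\KD$ has
\[
\nul\phi=d+\#\{\text{inactive focal values in simple arcs}\}.
\]
The kinks near $\phi$ in $\phi+H^1$ form an analytic manifold of this dimension.
\end{theorem}

\begin{proof}
\emph{The kernel.} By \eqref{count} and Proposition~\ref{scalar}, $L(a_k)$ contributes one zero mode if the inactive value $a_k$ lies in a simple arc, and none otherwise. We must show that $\dim\ker\Hs_{\rm red}=d$.

At a frozen value $t=z$, regularity gives $\kappa>0$, and $y$ has no zeroes and non-zero limits. If $z=0$, then $\phi_0\equiv0$, and the block $L(0)$ splits off with no kernel; we discard this component and the coordinate $\mu_0$. Over the remaining components put $\nn(t)=(\phi_k/(t-a_k))_k$. Away from events the vectors $\nn(\mu_i)$, normal to the confocal quadrics, form an orthogonal basis.

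Let $\zeta\in\ker\Hs_{\rm red}$ and let $z>0$ be frozen. Linearize the identity $u'''=4Vu'+2V'u$ at $\lambda=z$, where $u(z)\equiv0$. It follows that the variation $-2A(z)\,\nn(z)\cdot\zeta$ of $u(z)$ solves the third-order equation in \eqref{y}. It tends to $0$ at both ends, so Proposition~\ref{scalar} gives
\begin{equation}\label{tang}
\nn(z)\cdot\zeta\equiv0 .
\end{equation}
Fix a point $x_0$ that is not an event. For each moving $\mu_i$, the zero mode $\eta(\mu_i(x_0))$ takes at $x_0$ the non-zero value $-\frac12u'(\mu_i)\,\nn(\mu_i)$. So these $d$ modes are independent. By \eqref{tang} we can subtract a combination of them from $\zeta$ so that $\zeta(x_0)=0$.

The Wronskian of two zero modes vanishes, so now $\zeta'(x_0)\perp\nn(\mu_i)$ for each moving $\mu_i$. Differentiating \eqref{tang} gives the same for the frozen coordinates. Thus $\zeta'(x_0)=0$ and $\zeta\equiv0$.

\emph{The manifold.} We first note a compactness property. If kinks with the mass of $\phi$ converge to $\phi$ in $C^1_{\rm loc}$, they converge in $H^1$. Indeed, their energy outside a large interval is uniformly small. So there they stay close to the limiting vacua, and the energy controls their $H^1$ distance from these vacua. By the equation they also converge in $H^2$.

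Form a diagram $D'$ by activating all the inactive values in simple arcs, with any signs. Each of them splits an interval in two; double the corresponding letter of the initial word. Intervals under a simple arc carry the majority letter, so $r$ and the arcs are unchanged. Thus $\mathcal K_{D'}$ has the mass of $\phi$ and dimension $\nul\phi$.

Take $x_0$ so negative that no event has occurred and no moving coordinate has passed a focal value. To the coordinates of $\phi(x_0)$ add one for each activated value, at $a_k+\epsilon$ if its letter is $\up$ and at $a_k-\epsilon$ if it is $\dn$. This defines a point of $C_{D'}$. The new weights are $O(\epsilon)$, so \eqref{uak} and \eqref{speed} give $\phi_k,\phi_k'=O(\sqrt\epsilon)$ for the new components. As $\epsilon\to0$ these data tend to those of $\phi$ at $x_0$. Hence $\phi$ is an $H^2$ limit of kinks in $\mathcal K_{D'}$.

Let $e_j$ be an orthonormal basis of $\ker\Hs$. The static equations are polynomial and $\Hs$ is Fredholm. So Lyapunov-Schmidt reduction gives an analytic map $\Phi$ from a ball in $\R^{\nul\phi}$ to $\phi+H^2$, with
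\begin{equation}\label{Phi}
\Phi(\gamma)=\phi+\sum_j\gamma_je_j+O(|\gamma|^2),\qquad \langle\Phi(\gamma)-\phi,e_j\rangle=\gamma_j .
\end{equation}
The kinks near $\phi$ are the $\Phi(\gamma)$ with $\gamma$ in the zero set of an analytic map. By the above, this zero set contains a continuous injective image of a non-empty open subset of $\mathcal K_{D'}$. By invariance of domain it has interior points, so it is the whole ball.
\end{proof}

\subsection{Nonlinear stability}

Equation \eqref{pde} is globally well posed in $(\phi+H^1)\times L^2$, since its nonlinearity is locally Lipschitz and the energy is conserved. A kink is \emph{orbitally stable} if solutions starting close enough to $(\phi,0)$ stay, for all $t\ge0$, as close as we wish to the set of its translates.

\begin{theorem}\label{orb}
In a regular model, a kink is orbitally stable if and only if its diagram has a single interval and no focal value lies in the interior of that interval.
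\end{theorem}

\begin{proof}
By Theorems~\ref{index} and \ref{null}, the condition says that $\ind\phi=0$ and $\nul\phi=1$. Given those theorems, the three cases follow standard lines; see \cite{SS}, \cite{HPW} and \cite{Man,Stu} respectively.

\emph{Positive index.} Let $-\omega^2$ be the lowest eigenvalue of $\Hs$, with eigenfunction $e$. The linearized evolution on $H^1\times L^2$ has norm at most $Ce^{\omega t}$ for $t\ge0$, and the remainder of the equation is quadratic. Apply the contraction principle to Duhamel's formula from $t=-\infty$, in the norm $\sup_{t\le0}e^{-2\omega t}\|\cdot\|$. For small $\epsilon$ this gives a solution
\[
\psi=\phi+\epsilon e^{\omega t}e+O(\epsilon^2e^{2\omega t}),\qquad t\le0 .
\]
It tends to $(\phi,0)$ as $t\to-\infty$ and has non-zero velocity at $t=0$. So $\phi$ is unstable.

\emph{Index zero, nullity one.} For any kink of index zero, write a nearby configuration as $\psi=\Phi(\gamma)+\rho$ with $\gamma_j=\langle\psi-\phi,e_j\rangle$. Then $\rho\perp\ker\Hs$, and $q$ is coercive on such $\rho$. Every $\Phi(\gamma)$ is a kink with the mass of $\phi$. So for small $\gamma$ and $\rho$,
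\begin{equation}\label{coer}
E[\psi]-E[\phi]\ge c_0\|\rho\|_{H^1}^2,\qquad c_0>0 .
\end{equation}
If the nullity is one, the $\Phi(\gamma)$ are the translates of $\phi$. Then \eqref{coer}, applied at every translate, and conservation of energy give stability.

\emph{Index zero, nullity at least two.} Take $e_1$ proportional to $\phi'$, and the initial data $(\phi,\epsilon e_2)$. While $\gamma$ is small, \eqref{coer} gives $\|\rho\|_{H^1}+\|\partial_t\psi\|_{L^2}\le C\epsilon$, and so $|\dot\gamma|\le C\epsilon$. Put $P_j=\langle\partial_t\psi,\partial_j\Phi(\gamma)\rangle$.

Since $\partial_j\Phi(\gamma)$ is a zero mode of the kink $\Phi(\gamma)$, the term of $\dot P_j$ linear in $\rho$ vanishes. Hence $\dot P_j=O(\epsilon^2)$. By \eqref{Phi}, $\dot\gamma_j=P_j+O(\epsilon|\gamma|)$. Integrating up to $t=T/\epsilon$, for a small fixed $T$, gives
\[
\psi(T/\epsilon)=\phi+Te_2+O(T^2)+O(\epsilon).
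\]
Since $e_2\perp\phi'$, its distance from the translates of $\phi$ is at least $T/2$ for all small $\epsilon$.
\end{proof}

\section{Some generalized MSTB models}

\subsection{Two fields}

For $N=2$ the three kinds of cell in \cite{AG} correspond to the three ways of arranging two intervals.
\begin{itemize}
\item Type 1 cells consist of two unlinked intervals. Their kinks have index $0$.
\item Type 2 cells are ordinary chains with $m=2$. The values $p=0,2$ give the family $K_2^{BC}$ and its mirror image in $x$, of index $0$. The value $p=1$ gives $K_4^{AA}$, of index exactly $1$.
\item Type 3 cells are central chains with $m=2$. Their kinks have index exactly $1$.
\end{itemize}
A kink on the axis has index $0$ if it crosses one focus and index $1$ if it crosses both. In a regular model its nullity is $2$ in the first case and $1$ in the second. The only orbitally stable kinks are then those that run along one edge of a cell without meeting a focus.

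\subsection{Quartic models}

In the next two examples we assume $a_{N-1}<1$ and set $a_N=1$. Both models are regular. The choice $Q=\frac12(\lambda-1)^2$ gives the model of \cite{ON},
\[
U=\tfrac12(|\phi|^2-1)^2+\tfrac12\sum_ka_k\phi_k^2 .
\]
Every diagram has a single chain, which is central. Up to signs, the families correspond to the non-empty sets $I\subset\{1,\dots,N\}$, the positive nodes being $a_k$, $k\in I$. We obtain
\[
d=\nul\phi=|I|,\qquad E=2\sum_{k\in I}\sqrt{a_k}\Big(1-\frac{a_k}3\Big),\qquad \ind\phi=\sum_{k\in I}(k-1).
\]
Generic kinks have index $N(N-1)/2$, and only $I=\{1\}$ is stable. For generic kinks with $N=3$, the mass and the three focal crossings agree with \cite{O3}.

\subsection{Sextic models}

The choice $Q=\frac12\lambda(\lambda-1)^2$ gives
\[
U=\tfrac12\sum_k\phi_k^2\,\big(|\phi|^2+a_k-1\big)^2 ,
\]
which has $2N+1$ vacua. Every diagram has a single chain, which is ordinary. Up to signs, a family is given by integers $0\le k_0<\dots<k_m\le N$ with $m\ge1$, and by $p\in\{0,\dots,m\}$. Its nodes are the $a_{k_j}$, and
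\[
\ind\phi=\sum_{l<r}(k_{m-l}-k_l-1),\qquad \nul\phi=k_{m-r}-k_r+2r .
\]
The families of dimension $N$ have index $p(N-p)$.

The mass is a sum of $k_{m-r}-k_r+2\sum_{l<r}(k_{m-l}-k_l)$ elementary masses $S(a_k)-S(a_{k-1})$, where $S(\lambda)=\lambda/2-\lambda^2/4$. For $N=3$ this number takes the values $1,2,3,4,6,7$. These are exactly the numbers of lumps found in \cite{Sex}.

\section{Summary and outlook}

For every number of fields and every degree, the kink variety of a generalized MSTB model is determined by how the zeroes of $Q$ are ordered relative to $0$ and the focal values. The same ordering determines the Morse indices and the form of the sum rules. No kink is metastable: it either has a negative mode or minimizes the energy in its sector. In regular models every zero mode comes from a family of kinks, and only the elementary kinks of Theorem~\ref{orb} are orbitally stable.

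Some questions are left open. Theorems~\ref{null} and \ref{orb} do not cover non-regular models, where a vacuum may have massless modes. We have assumed distinct $a_k$, which excludes continuous internal symmetries. Finally, we follow the drift of a composite kink only for times of order $1/\epsilon$, and we do not address asymptotic stability.

\end{document}
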